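# Vertex Cut Oracles from a Single Vertex Ordering

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the main theorem of Jiang, Parter and Petruschka on vertex cut oracles. For $f=O(\log n)$, it states that an $n$-vertex graph can be preprocessed deterministically into $\tilde O(n)$ space, so that for any set $F$ of at most $f$ vertices one can decide in $\tilde O(2^{|F|})$ time whether $G-F$ is disconnected.

The proofs known so far all rely on a vertex-failure connectivity oracle. Ours does not. We sort a DFS tree lexicographically and number its vertices in preorder. Every query then splits this one ordering into $\tilde O(2^{|F|})$ intervals, and range queries on the edges of the graph determine how they are connected. The oracle occupies $O(fn)$ words, is built in $O(m+fn\log n)$ time, and also counts the components of $G-F$.

## 1 Introduction

A vertex set $F$ is a *cut* in an undirected graph $G$ if $G-F$ is disconnected. Data structures that test whether two given vertices are connected in $G-F$, called *vertex-failure connectivity oracles*, have been developed over a long line of work [DP10, DP20, LS22, Kos23, LW24]. This paper concerns the global question, raised in [PY21, LS22].

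**Problem 1.1 ($f$-Vertex Cut Oracle).** Preprocess a graph $G=(V,E)$ with $n$ vertices and $m$ edges so that, given $F\subseteq V$ with $|F|\le f$, one can quickly tell whether $F$ is a cut.

Jiang, Parter and Petruschka [JPP25, Theorem 1.2] gave the first efficient solution beyond $f=3$. For $f=O(\log n)$, their deterministic oracle has $\tilde O(n)$ space, $\tilde O(2^{|F|})$ query time, and $O(m)+\tilde O(n^{1+\delta})$ preprocessing time for any constant $\delta>0$. Here $\tilde O(\cdot)$ hides polylogarithmic factors. A second version has $O(m)+n^{1+o(1)}$ preprocessing time and loses $n^{o(1)}$ factors in space and query time.

**Our Contribution.** We give an elementary proof of the following statement.

**Theorem 1.2 ($f$-Vertex Cut Oracles).** *For every graph $G$ and every $f\ge1$, there is a deterministic oracle that, given $F\subseteq V$ with $|F|\le f$, returns the number of connected components of $G-F$. It has*

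- *$O(fn)$ words of space,*
- *$O\big(2^{|F|}(|F|+1)^2\log n\big)$ query time, and*
- *$O(m+fn\log n)$ preprocessing time.*

For $f=O(\log n)$ this implies both versions of their theorem, and $f=0$ is covered by $f=1$. For $2\le f\le n^{1-\varepsilon}$, the space matches the lower bound of $\Omega(fn\log(n/f))$ bits [JPP25, Theorem 1.3] up to a constant factor. The only results used in the proof are Nagamochi–Ibaraki sparsification and two-dimensional range searching.

**Earlier Proofs.** We know of three proofs, and each contains a full vertex-failure connectivity oracle.

- The original proof combines the oracle of [LW24] with terminal reduction, a recursive expander decomposition, low-degree Steiner trees and hit-and-miss hashing.
- Kosinas [Kos25] extends his DFS-based oracle [Kos23], which uses $f+1$ vertex numberings, each with its own range structure, to derive artificial edges between pieces of the tree. An additional search over subsets of $F$ counts the subtrees that become isolated. After sparsification, the space is $O(f^2n\log n)$.
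- Li, Long, Pidugu, Saranurak and Wang [LLPSW26, Section 8] refine Kosinas's argument into a short reduction to an arbitrary vertex-failure connectivity oracle. That oracle must still be supplied, for instance by [Kos23] or by the simplified low-degree hierarchy of [BFSW26].

The closest work is that of Kosinas, and we borrow several ideas from it. These are the notion of a hanging subtree, the lists of low points (our *signatures*), the sorting of siblings by low points so that one range query handles many subtrees, and the detection of isolated subtrees through subsets of $F$. Range searching between intervals of a tree ordering already appears in [DP10].

What is new, to our knowledge, is that a single lexicographic numbering makes the connectivity oracle unnecessary. The search that finds the isolated subtrees also divides all the other hanging subtrees into few intervals, each lying within one component. This removes the multiple numberings and the artificial edges, and leaves three short lemmas.

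**Organization.** Section 2 states the two tools, and Section 3 proves Theorem 1.2. Section 4 is a supplement. It derives the minimum cut oracle and the labeling scheme of [JPP25] from the same tree, using the pairwise connectivity results that [JPP25] also uses. We do not revisit their lower bounds or their expander decomposition.

## 2 Preliminaries

We use the word RAM with $\Theta(\log n)$-bit words, and assume $f\le n$. For $U\subseteq V$, let $N(U)$ be the set of vertices outside $U$ that have a neighbor in $U$. In a rooted tree, $T_v$ is the vertex set of the subtree of $v$, every vertex is its own ancestor, and *higher* means closer to the root.

**Theorem 2.1 ([NI92]).** *One can compute deterministically, in $O(m+n)$ time, a spanning subgraph $G'$ of $G$ with at most $(f+1)n$ edges, such that $G'-F$ and $G-F$ have the same components (as vertex sets) whenever $|F|\le f$.*

**Theorem 2.2 ([Cha88]).** *A set of $k$ points in the plane can be preprocessed deterministically, in $O(k\log k)$ time, into $O(k)$ words, so that the points in any axis-parallel rectangle can be counted in $O(\log k)$ time.*

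**Normalization.** We replace $G$ by $G'$. We then add a new vertex $r$ adjacent to all others, and include $r$ in every query. This leaves $G-F$ unchanged. From now on, $G$ is connected and has $O(fn)$ edges, and a query is a set $F\ni r$ of size $d\le f+1$. The vertices of $F$ are called *failed*.

**Edge Tests.** Once the vertices are numbered, we store the points $(u,v)$ and $(v,u)$ for every edge $uv$. Theorem 2.2 then tells in $O(\log n)$ time whether some edge joins two given intervals of vertices. We call this an *edge test*.

If logarithmic factors are ignored, as in [JPP25], Theorem 2.2 can be avoided. Store, for each dyadic interval, the sorted list of the neighbors of its vertices. This takes $O(fn\log n)$ space and construction time, and an edge test becomes $O(\log n)$ binary searches.

## 3 Vertex Cut Oracles

### 3.1 Technical Overview

Deleting $F$ from a DFS tree leaves $O(d)$ pieces that lie above failed vertices. It may also leave very many subtrees hanging below failed vertices. These subtrees are the difficulty, since each may be isolated or may link several of the upper pieces.

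All neighbors of a hanging subtree are ancestors of its root. Scan them from the top, and stop at the first one that has not failed. The outcome is described by the subset of $F$ that was passed and the piece that was reached, so there are only $O(2^dd)$ outcomes. Subtrees that reach the same piece lie in the same component. If siblings are sorted lexicographically by their neighbor lists, then siblings with the same outcome are consecutive, *for every $F$*. Each such group can therefore be found by binary search and treated as one interval.

**Roadmap.** Section 3.2 builds the ordering, Section 3.3 splits it according to a query, and Section 3.4 counts the components.

### 3.2 The Ordering

Let $T$ be a DFS tree of $G$ rooted at $r$. Every edge of $G$ joins a vertex to one of its ancestors, so $N(T_v)$ consists of proper ancestors of $v$.

**Definition 3.1 (Signature).** The *signature* $\sigma(v)$ lists the $f+2$ highest vertices of $N(T_v)$, from the top down. If there are fewer, it lists all of them.

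Sort the children of each vertex lexicographically by signature. Entries are compared by depth, a proper prefix precedes its extensions, and ties are broken arbitrarily. Number the vertices in preorder of the sorted tree, and identify each vertex with its number.

Sorting changes neither ancestry nor signatures. The entries in the signatures of siblings all lie on one path from the root, along which depth and number give the same order. Hence:

- each $T_v$ is an interval that starts at $v$;
- each signature is an increasing sequence; and
- if $c<c'$ are siblings, then $\sigma(c)\le\sigma(c')$ lexicographically.

The oracle stores the numbering and the structure for edge tests. For each vertex $v$, it also stores $\sigma(v)$, the endpoints of $T_v$, and the sorted array of children of $v$.

**Space and Preprocessing Time.** The space is $O(fn)$ words. Signatures are computed from the leaves up. An entry $u$ of $\sigma(v)$ is either a neighbor of $v$ or belongs to $N(T_c)$ for a child $c$ of $v$. In the second case $u$ appears in $\sigma(c)$, because every vertex of $N(T_c)$ above $u$ also belongs to $N(T_v)$.

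So we collect the neighbors of $v$ and the entries of its children's signatures, and keep the $f+2$ highest distinct proper ancestors of $v$ among them. This sorts $O(fn)$ items in total. Sorting the children takes $O(n\log n)$ comparisons, each costing $O(f)$. Together with Theorems 2.1 and 2.2, the preprocessing takes $O(m+fn\log n)$ time.

### 3.3 Splitting the Ordering

Fix a query $F$. A subtree $T_c$ is *hanging* if the parent of $c$ has failed and $T_c\cap F=\emptyset$.

**Lemma 3.2 (Cores and Runs).** *In $O(d^2+d\log n)$ time, one can partition $V-F$ into at most $6d$ intervals, designated as* cores *and* runs, *such that*

- *each core lies within one component of $G-F$, and*
- *each run is a union of hanging subtrees whose roots are consecutive siblings.*

*Proof.* For $y\in F-\{r\}$, take the lowest failed proper ancestor of $y$, and let $c(y)$ be its child in the direction of $y$. Put
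$$M=F\cup\{c(y): y\in F-\{r\}\}.$$
If $c$ is a child of a failed vertex and $T_c$ is not hanging, then $c\in M$. Indeed, $c=c(y)$ for a highest vertex $y$ of $T_c\cap F$.

For every $z\in M$, split the ordering just before $z$, just after $z$, and at the end of $T_z$. Since $|M|\le 2d-1$, this gives at most $6d$ intervals. Discard the failed vertices, which are singletons. Each remaining interval $I$ is contained in or disjoint from each $T_z$ with $z\in M$. Thus all vertices of $I$ have the same lowest ancestor $x$ in $M$.

*Case 1: $x\notin F$.* The tree path from any vertex of $I$ to $x$ avoids $F$. We declare $I$ a core.

*Case 2: $x\in F$.* Let $v\in I$, and let $c$ be the child of $x$ in the direction of $v$. By the choice of $x$ we have $c\notin M$, so $T_c$ is hanging. Every vertex of $M$ is an ancestor of a failed vertex, so $T_c$ avoids $M$. It follows that no split falls inside $T_c$, and $T_c\subseteq I$. Hence $I$ is a union of hanging subtrees of consecutive children of $x$, and we declare it a run.

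Finding one $c(y)$, or the vertex $x$ of one interval, takes $O(d)$ ancestry tests and at most one binary search in an array of children. Two more binary searches locate the first and last root of a run in that array. ∎

Let $c$ be a child of a failed vertex $p$. Every vertex of $N(T_c)$ is an ancestor of $p$, so it lies in no hanging subtree. Therefore
$$\text{every vertex of } N(T_c)-F \text{ lies in a core.}\tag{1}$$

**Definition 3.3 (Types and Blocks).** Let $c$ be a child of a failed vertex, and let $S$ be the longest prefix of $\sigma(c)$ that consists of failed vertices. The *type* of $c$ is $(S,\bot)$ if $S=\sigma(c)$. Otherwise it is $(S,J)$, where $J$ is the core containing the next entry of $\sigma(c)$.

A *block* is the union of all subtrees in one run whose roots have a given type. It is *closed* if that type has the form $(S,\bot)$, and *open* otherwise.

The next lemma is the only place in this section where the lexicographic order is used.

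**Lemma 3.4 (Few Blocks).** *Every block is an interval. There are $O(2^dd)$ blocks, and they can be found in $O(2^dd^2\log n)$ time.*

*Proof.* We first show that the children of a failed vertex $p$ with a given type are consecutive. Let $c<c'<c''$ be children of $p$, where $c$ and $c''$ have the same type. We have $\sigma(c)\le\sigma(c')\le\sigma(c'')$.

- If the type is $(S,\bot)$, then both outer signatures equal $S$, and so does $\sigma(c')$.
- If the type is $(S,J)$, then both outer signatures begin with $S$ followed by an element of $J$. So $\sigma(c')$ begins with $S$ followed by a vertex between these two elements. That vertex lies in $J$, since $J$ is an interval. As $J$ avoids $F$, the type of $c'$ is $(S,J)$.

Thus blocks are intervals.

Suppose that $p$ is the $j$-th smallest failed vertex. The signatures of its children are increasing and have all entries at most $p$. So there are at most $2^j$ choices for $S$, and at most $2^j(6d+1)$ types among these children. Each block starts either at the start of a run or at the first child of its type. The number of blocks is therefore at most
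$$6d+\sum_{j=1}^d2^j(6d+1)=O(2^dd).$$

A type is computed in $O(d)$ time, by merging the first $d+1$ entries of the signature with the sorted list of cores and failed vertices. We traverse each run from left to right, finding the last root of the current block by binary search among the children. This costs $O(d\log n)$ per block. ∎

### 3.4 The Query Algorithm

> **Algorithm 1: Answering a query $F$**
>
> 1. Compute the cores and blocks by Lemmas 3.2 and 3.4.
> 2. Create a graph $H$ with one node for each core and each open block.
> 3. For every core $J$ and every other node $I$, join $I$ to $J$ if an edge test finds an edge of $G$ between them.
> 4. Return the number of components of $H$ plus the number of hanging subtrees in closed blocks.

**Lemma 3.5 (Correctness).** *Algorithm 1 returns the number of components of $G-F$.*

*Proof.* Let $T_c$ be a hanging subtree in a closed block. Then $\sigma(c)$ has at most $d\le f+1$ entries, so it lists all of $N(T_c)$. Hence $N(T_c)\subseteq F$, and $T_c$ is a component of $G-F$. Set these components aside. The nodes of $H$ partition the remaining vertices of $G-F$.

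Each node lies within one component of $G-F$. For cores this is Lemma 3.2. In an open block of type $(S,J)$, each subtree is connected, avoids $F$, and has a neighbor in $J$. So the whole block lies in the component that contains $J$.

Now consider an edge of $G-F$ between two different nodes. If one endpoint lies in a subtree $T_c$ of a block, then the other lies in $N(T_c)-F$, and so in a core by (1). Thus at least one of the two nodes is a core, and Step 3 joins them. Conversely, every edge of $H$ comes from an edge of $G-F$. The components of $H$ therefore correspond exactly to the remaining components of $G-F$. ∎

**Query Time.** Step 1 takes $O(2^dd^2\log n)$ time. Step 3 makes at most $6d$ edge tests for each of $O(2^dd)$ nodes, which takes the same time. The components of $H$ are found in time linear in its size. The number of subtrees in a closed block is read from the positions of its first and last root in the array of children.

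Since $d$ exceeds the size of the original query by one, this proves Theorem 1.2. ∎

## 4 Minimum Vertex Cuts and Labels

The same tree gives the other two upper bounds of [JPP25]. Unlike Section 3, this section uses pairwise connectivity results as black boxes. Let $G_0$ and $F_0$ denote the graph and the query before $r$ was added.

Let $a$ be the number of components of $G-F$ that are hanging subtrees. Let $b$ be the number of components that contain the parent of a failed vertex. The following count is essentially the one behind [Kos25, LLPSW26].

**Observation 4.1.** *The graph $G-F$ has exactly $a+b$ components.*

*Proof.* No component is counted twice, since hanging subtrees avoid $F$. By the proof of Lemma 3.5, a component that is not a hanging subtree contains a core. By Case 1 of Lemma 3.2, it then contains some $c(y)\notin F$. The tree path from $c(y)$ to the parent of $y$ avoids $F$, so the component contains that parent. ∎

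**Minimum Vertex Cut Oracles.** Long and Wang [LW24], combined with Theorem 2.1, give a deterministic oracle with $\tilde O(fn)$ space and $O(m)+(fn)^{1+o(1)}+\tilde O(f^2n)$ preprocessing time. After an $\tilde O(f^2)$-time update with $F_0$, it decides in $O(f)$ time whether two vertices are connected in $G_0-F_0$. The next statement implies [JPP25, Theorem 1.1]. A reduction of this kind is also given in [LLPSW26].

**Corollary 4.2.** *If $G_0$ is $f$-connected, it has a deterministic $f$-vertex cut oracle with the above space and preprocessing time, and $\tilde O(f^2)$ query time.*

*Proof.* Only queries with $|F_0|=f$ can be cuts. Store the parent of each vertex. We find $\min\{b,2\}$ by testing one surviving parent of a failed vertex against all the others.

Two binary searches give the number $a'$ of children of $\max F$ whose signature is exactly $F$. Their subtrees are components of $G-F$, so $a'\le a$.

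Suppose that $F_0$ is a cut and that the hanging subtree $T_c$ is a component. Then $N(T_c)-\{r\}\subseteq F_0$ is also a cut of $G_0$, so $N(T_c)=F$ by $f$-connectivity. The parent of $c$ is the largest vertex of $N(T_c)$, and hence $a'=a$. Thus $F_0$ is a cut if and only if $a'+b\ge2$. ∎

**Vertex Cut Labels.** By [PPP24, LPS25], one can compute deterministically, in polynomial time, labels $\ell(v)$ of $\mathrm{poly}(f,\log n)$ bits such that the labels of $s$, $t$ and the vertices of $F_0$ determine whether $s$ and $t$ are connected in $G_0-F_0$. The next statement is [JPP25, Theorem 1.4], and the degree threshold in its proof is adapted from there.

**Corollary 4.3.** *For $f=O(\log n)$, one can compute deterministically, in polynomial time, vertex labels of $\tilde O(n^{1-1/f})$ bits each and $\tilde O(n)$ bits in total, such that the labels of any nonempty $F_0$ with $|F_0|\le f$ determine whether it is a cut.*

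*Proof.* Each vertex stores its number and its $\ell$-label, and also those of its parent unless the parent is $r$. This determines $b$.

For each set $S$ of size at most $f+1$ that equals $N(T_c)$ for some $c\ne r$, create a *record*. It holds $S$ and the endpoints of $f+2$ such subtrees $T_c$, or of all of them if there are fewer. These subtrees are disjoint, since their roots are children of $\max S$. So $F$ meets at most $f$ of them, and the records with $S\subseteq F$ determine $\min\{a,2\}$.

There are at most $n$ records, each of $O(f\log n)$ bits, and every $S$ contains $r$. The record of $\{r\}$, if it exists, is placed in every label. Each other record is placed in the label of one vertex of $S-\{r\}$, so a query sees all the records it needs.

Call a vertex other than $r$ *heavy* if it belongs to more than $fn^{1-1/f}$ of the sets $S$. There are at most $n^{1/f}$ heavy vertices. Give each record to a non-heavy member whenever it has one. A non-heavy vertex then receives at most $fn^{1-1/f}$ records. A heavy vertex receives only records in which $S-\{r\}$ consists of itself and at most $f-1$ other heavy vertices. There are at most $\sum_{j=0}^{f-1}n^{j/f}\le fn^{1-1/f}$ of these. Both length bounds follow. ∎
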